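\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rank}{rank}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[A short proof of the localization principle]
{A short proof of the localization principle for compact Hankel operators}
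\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By the localization principle of Pushnitski and Yafaev, symbols with disjoint
singular supports contribute additively to the power asymptotics of the
singular value counting function of a Hankel operator. The known proof rests on
a theorem about asymptotically orthogonal operators. We give an elementary
proof which does not need that theorem. Multiplying the Hankel operators on
both sides by smooth cut-off functions makes them exactly orthogonal, and the
resulting error is negligible in the power scale. The same argument applies to
the eigenvalues of self-adjoint Hankel operators.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec.1}

\subsection{Hankel operators on the unit circle}

Let $\bbT$ be the unit circle with the Lebesgue measure of total mass one. The
functions $\mu^j$, $j\in\bbZ$, form an orthonormal basis of $L^2(\bbT)$, and
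those with $j\geq0$ span the Hardy class $H^2(\bbT)$. We write $P_+$ for the
orthogonal projection onto $H^2(\bbT)$ and put $(Wf)(\mu)=f(\bar\mu)$. The
\emph{Hankel operator} with a \emph{symbol} $\omega\in L^\infty(\bbT)$ is
\begin{equation}
H(\omega)=P_+\omega WP_+ .
\label{a1}
\end{equation}
This operator is usually considered on $H^2(\bbT)$, see \cite{Peller}. We
consider it on all of $L^2(\bbT)$; the extension by zero has no effect on
singular values.

For a bounded operator $A$, set
\begin{equation}
s_n(A)=\inf\{\norm{A-F}:\rank F<n\},\quad n=1,2,\dots.
\label{a2}
\end{equation}
If $A$ is compact, these are its singular values, i.e.\ the eigenvalues of
$\sqrt{A^*A}$ listed in non-increasing order with multiplicities. If $A$ is not
compact, they are bounded below by a positive constant.

\subsection{Localization principle}

The singular support $\sing\supp\omega$ is the complement of the largest open
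subset of $\bbT$ on which $\omega$ is infinitely smooth. Our purpose is to give
a short self-contained proof of the following result of A.~Pushnitski and
D.~Yafaev.

\begin{theorem}[{\cite[Theorem~1.1]{PY}}]\label{LOCAL}
Suppose that $\omega_1,\dots,\omega_L\in L^\infty(\bbT)$ have pairwise disjoint
singular supports, and let $\omega=\omega_1+\dots+\omega_L$. Then, for every
$p>0$,
\begin{align}
\limsup_{n\to\infty}ns_n(H(\omega))^p
&\leq\sum_{\ell=1}^L\limsup_{n\to\infty}ns_n(H(\omega_\ell))^p,
\label{a3}\\
\liminf_{n\to\infty}ns_n(H(\omega))^p
&\geq\sum_{\ell=1}^L\liminf_{n\to\infty}ns_n(H(\omega_\ell))^p.
\label{a4}
\end{align}
Consequently, if each sequence $ns_n(H(\omega_\ell))^p$ has a limit, then
\begin{equation}
\lim_{n\to\infty}ns_n(H(\omega))^p
=\sum_{\ell=1}^L\lim_{n\to\infty}ns_n(H(\omega_\ell))^p.
\label{a5}
\end{equation}
\end{theorem}

Any of these limits may be infinite, and the singular supports may be arbitrary
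disjoint closed sets.

\subsection{Discussion}

The theorem would be evident if the operators $H(\omega_\ell)$ were the blocks
of an orthogonal sum. The proof in \cite{PY} starts from an approximate version
of this property. Using the Cauchy integral formula for $P_+$ and estimates for
integral operators with smooth kernels, it is shown there that for $j\neq\ell$
the singular values of $H(\omega_j)^*H(\omega_\ell)$ and
$H(\omega_j)H(\omega_\ell)^*$ decay faster than any power of $n^{-1}$. One then
has to pass from these products to the sum of the operators. This is the main
step, and it is made by an abstract theorem on \emph{asymptotically orthogonal}
operators \cite[Theorem~2.2]{PY}.

We obtain an exact orthogonal sum instead. Let $\chi_\ell$ be smooth functions
with disjoint supports such that $\chi_\ell=1$ near $\sing\supp\omega_\ell$,
and replace $H(\omega_\ell)$ by
$$
\chi_\ell(\mu)\,H(\omega_\ell)\,\chi_\ell(\bar\mu).
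$$
These operators are orthogonal because the supports are disjoint. The error is
negligible because $P_+$ almost commutes with smooth functions, and this last
fact follows by counting basis vectors. So we need neither the abstract
theorem, nor estimates for products of Hankel operators, nor any integral
operators. The cut-off operators do not preserve $H^2(\bbT)$, which is our
reason for working in $L^2(\bbT)$.

\subsection{Related work}

The theorem on asymptotically orthogonal operators goes back to M.~Sh.~Birman
and M.~Z.~Solomyak \cite{BS2}. Its proof from \cite{PY} is presented again in
\cite{Push}, and the theorem is extended beyond the power scale in the appendix
of \cite{BEMN}. It has uses outside the theory of Hankel operators, and we do
not reprove it. We know of no earlier proof of Theorem~\ref{LOCAL} that avoids
it.

The tools used below are known. Lemma~\ref{lma.stab} is an easy case of a
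classical result of Ky Fan, see \cite[Section~11.6]{BSbook}. Both statements of
Lemma~\ref{lma.smooth}, and the deduction of the second from the first, can be
found in \cite[Lemma~2.4]{PY} and its proof; we obtain the first one by the
rank count familiar from Kronecker's theorem. Cut-off functions are applied to
the \emph{symbols} in \cite[Lemma~2.5]{PY}, where the separation of
singularities is traced to S.~Power \cite{Power}. A Hankel operator extended to
$L^2(\bbT)$ is multiplied by a function in \cite[Section~4]{PY2}, in order to
prove a symmetry property of its spectrum. Finally, passing to a
block-diagonal operator is a common device in other problems on spectral
asymptotics; see, e.g., \cite[Section~3.2]{FSZ}. What we add is the observation
that two-sided cut-offs (Lemma~\ref{lma.cut}) reduce Theorem~\ref{LOCAL}
directly to the block-diagonal case.

\subsection{The structure of the paper}

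Section~\ref{sec.2} contains the whole proof of Theorem~\ref{LOCAL}. In
Section~\ref{sec.3} we record its versions for the real line and for
eigenvalues. For the applications to Hankel matrices and integral Hankel
operators we refer to \cite{PY}.

\subsection{Some notation}

A bounded function and the operator of multiplication by it are denoted by the
same letter. We put $\wt\chi(\mu)=\chi(\bar\mu)$, so that $W\wt\chi=\chi W$.
The class $\Sch_0$ consists of the operators $A$ such that
$s_n(A)=O(n^{-\alpha})$ for every $\alpha>0$. We write $A\equiv B$ if
$A-B\in\Sch_0$.

\section{Proof of localization principle}\label{sec.2}

\subsection{Preliminaries}

This subsection is standard. Definition \eqref{a2} gives
$$
s_{n+m-1}(A+B)\leq s_n(A)+s_m(B),\qquad
s_n(XAY)\leq\norm{X}\norm{Y}s_n(A).
$$
Hence $\Sch_0$ is a two-sided ideal, and so relations $A\equiv B$ can be added
together and multiplied by bounded operators. For a compact operator $A$, let
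$n(\eps;A)=\#\{n:s_n(A)>\eps\}$. In this notation the first inequality becomes
\begin{equation}
n(\eps_1+\eps_2;A+B)\leq n(\eps_1;A)+n(\eps_2;B),\quad \eps_1,\eps_2>0,
\label{b1}
\end{equation}
and the quantities in Theorem~\ref{LOCAL} are\footnote{For $A$ of finite rank,
all four limits vanish. Otherwise \eqref{b2} follows from the bounds
$ks_{k+1}^p\leq\eps^pn(\eps;A)\leq ks_k^p$ with $k=n(\eps;A)$, and
$n(s_k;A)\leq k\leq n(\theta s_k;A)$ with arbitrary $k\geq1$ and
$\theta\in(0,1)$. Here $s_k=s_k(A)$.}
\begin{equation}
\begin{split}
\Delta_p(A)&:=\limsup_{n\to\infty}ns_n(A)^p=\limsup_{\eps\to0}\eps^pn(\eps;A),\\
\delta_p(A)&:=\liminf_{n\to\infty}ns_n(A)^p=\liminf_{\eps\to0}\eps^pn(\eps;A).
\end{split}
\label{b2}
\end{equation}

\begin{lemma}\label{lma.stab}
If $A$, $B$ are compact and $A\equiv B$, then $\Delta_p(A)=\Delta_p(B)$ and
$\delta_p(A)=\delta_p(B)$ for all $p>0$.
\end{lemma}

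\begin{proof}
Since $s_n(A-B)=O(n^{-4/p})$, inequality \eqref{b1} yields
$$
n(\eps+\eps^2;A)\leq n(\eps;B)+n(\eps^2;A-B)=n(\eps;B)+O(\eps^{-p/2}).
$$
Multiply this by $(\eps+\eps^2)^p=\eps^p(1+o(1))$ and let $\eps\to0$. We get
$\Delta_p(A)\leq\Delta_p(B)$ and $\delta_p(A)\leq\delta_p(B)$, whether or not
these quantities are finite. Now interchange $A$ and $B$.
\end{proof}

\subsection{Cutting off a Hankel operator}

\begin{lemma}\label{lma.smooth}
If $\varphi\in C^\infty(\bbT)$, then $P_+\varphi\equiv\varphi P_+$ and
$H(\varphi)\equiv0$.
\end{lemma}

\begin{proof}
Let $\varphi_N=\sum_{\abs{k}\leq N}\wh\varphi(k)\mu^k$ be a partial sum of the
Fourier series of $\varphi$. The operator $P_+\varphi_N-\varphi_NP_+$
annihilates $\mu^j$ for $j\geq N$ and for $j<-N$, so its rank is at most $2N$.
Therefore
$$
s_{2N+1}(P_+\varphi-\varphi P_+)
\leq2\norm{\varphi-\varphi_N}_{L^\infty}
\leq2\sum_{\abs{k}>N}\abs{\wh\varphi(k)}=O(N^{-\alpha})
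$$
for every $\alpha>0$. This is the first assertion. It implies that
$H(\varphi)\equiv\varphi P_+WP_+\equiv0$, because $P_+WP_+$ is the rank one
projection onto constants.
\end{proof}

\begin{lemma}\label{lma.cut}
Let $\omega\in L^\infty(\bbT)$, and let $\chi\in C^\infty(\bbT)$ be equal to
$1$ in a neighborhood of $\sing\supp\omega$. Then
$\chi H(\omega)\wt\chi\equiv H(\omega)$.
\end{lemma}

\begin{proof}
The functions $\chi$, $\wt\chi$ and $(1-\chi^2)\omega$ belong to
$C^\infty(\bbT)$. Hence, by Lemma~\ref{lma.smooth},
\[
\chi P_+\omega WP_+\wt\chi
\equiv P_+\chi\omega W\wt\chi P_+
=H(\chi^2\omega)
\equiv H(\omega).
\qedhere
\]
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{LOCAL}]
The sets $\sing\supp\omega_\ell$ are compact and pairwise disjoint, so we can
choose real functions $\chi_\ell\in C^\infty(\bbT)$ with pairwise disjoint
supports such that $\chi_\ell=1$ in a neighborhood of $\sing\supp\omega_\ell$.
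Set
$$
B_\ell=\chi_\ell H(\omega_\ell)\wt\chi_\ell,\qquad B=B_1+\dots+B_L.
$$
By Lemma~\ref{lma.cut},
\begin{equation}
B_\ell\equiv H(\omega_\ell),\qquad B\equiv H(\omega).
\label{b3}
\end{equation}
Since $\chi_j\chi_\ell=0$ for $j\neq\ell$, we have
\begin{equation}
B^*B=B_1^*B_1+\dots+B_L^*B_L.
\label{b4}
\end{equation}
The $\ell$th term here acts in the subspace $L^2(\supp\wt\chi_\ell)$ and
vanishes on its orthogonal complement. These subspaces are mutually orthogonal,
so \eqref{b4} is an orthogonal sum.

If all $H(\omega_\ell)$ are compact, it follows that
\begin{equation}
n(\eps;B)=\sum_{\ell=1}^Ln(\eps;B_\ell),\quad\eps>0.
\label{b5}
\end{equation}
Multiplying by $\eps^p$ and taking upper and lower limits, we find
$$
\Delta_p(B)\leq\sum_{\ell=1}^L\Delta_p(B_\ell),\qquad
\delta_p(B)\geq\sum_{\ell=1}^L\delta_p(B_\ell).
$$
By \eqref{b3} and Lemma~\ref{lma.stab}, these are the inequalities \eqref{a3}
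and \eqref{a4}.

If some $H(\omega_\ell)$ is not compact, then by \eqref{b3} and \eqref{b4}
neither is $H(\omega)$, and both sides of \eqref{a3} and \eqref{a4} equal
$+\infty$. In either case \eqref{a5} follows from \eqref{a3} and \eqref{a4}.
\end{proof}

\section{Other forms of localization principle}\label{sec.3}

\subsection{Hankel operators in $H^2_+(\bbR)$}

Let $\mathbf P_+$ be the orthogonal projection of $L^2(\bbR)$ onto the Hardy
class $H^2_+(\bbR)$ of the upper half-plane, and let $(\mathbf Wf)(x)=f(-x)$.
For $\bomega\in L^\infty(\bbR)$, put
$\bH(\bomega)=\mathbf P_+\bomega\mathbf W\mathbf P_+$. We regard
$\sing\supp\bomega$ as a subset of $\bbR\cup\{\infty\}$, calling $\bomega$
smooth at infinity if $\bomega(1/x)$ extends to a $C^\infty$ function near
$x=0$.

\begin{theorem}[{cf.\ \cite[Theorem~2.6]{PY}}]\label{LOCALC}
Theorem~\ref{LOCAL} holds with $\omega_\ell\in L^\infty(\bbT)$ and $H$ replaced
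by $\bomega_\ell\in L^\infty(\bbR)$ and $\bH$.
\end{theorem}

\begin{proof}
As in \cite{PY}, we use the diffeomorphism $\mu(x)=\frac{x-i/2}{x+i/2}$ of
$\bbR\cup\{\infty\}$ onto $\bbT$. The operator
$(\mathcal Uf)(x)=(2\pi)^{-1/2}(x+i/2)^{-1}f(\mu(x))$ maps $L^2(\bbT)$
unitarily onto $L^2(\bbR)$ and $H^2(\bbT)$ onto $H^2_+(\bbR)$, and it satisfies
$\mathcal UW=-\mu(x)\mathbf W\mathcal U$. Thus
$\mathcal UH(\omega)\mathcal U^*=\bH(\bomega)$ for
$\bomega(x)=-\mu(x)\omega(\mu(x))$. This correspondence of symbols is a linear
bijection, and $\sing\supp\omega=\mu(\sing\supp\bomega)$. So
Theorem~\ref{LOCAL} applies.
\end{proof}

\begin{remark}
In \cite{PY}, smoothness at infinity is described by the equality of the limits
of each derivative $\bomega^{(m)}$ at $\pm\infty$. The change of variables made
there requires the definition given above, and the weaker condition does not
suffice. Indeed, $\bomega_1(x)=(e^{ix}-1)/(ix)$ tends to zero at $\pm\infty$
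with all its derivatives, while $ns_n(\bH(\bomega_1))\to1/\pi$ by
\cite[Section~7]{PY}. So the analogue of \eqref{a4} with $p=1$ fails for
$\bomega_1$ and $\bomega_2=-\bomega_1$.
\end{remark}

\subsection{Self-adjoint Hankel operators}

For a compact self-adjoint operator $A$, let $A_\pm=(\abs{A}\pm A)/2$. Then
$n_\pm(\eps;A):=n(\eps;A_\pm)$ is the number of eigenvalues of $\pm A$ greater
than $\eps$. Put $\Delta_p^\pm(A)=\Delta_p(A_\pm)$ and
$\delta_p^\pm(A)=\delta_p(A_\pm)$.

The original proof of the next result uses, in addition to asymptotic
orthogonality, an estimate for the difference of the square roots of two
operators \cite[Lemma~2.4]{PY2}. With cut-offs this estimate is not needed
either.

\begin{theorem}[{\cite[Theorem~3.2]{PY2}}]\label{LOCALS}
In the setting of Theorem~\ref{LOCAL}, suppose that
$\overline{\omega_\ell}=\wt\omega_\ell$, so that $H(\omega_\ell)$ is
self-adjoint, and that $H(\omega_\ell)$ is compact for each $\ell$. Then, for
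every $p>0$,
$$
\Delta_p^\pm(H(\omega))\leq\sum_{\ell=1}^L\Delta_p^\pm(H(\omega_\ell)),
\qquad
\delta_p^\pm(H(\omega))\geq\sum_{\ell=1}^L\delta_p^\pm(H(\omega_\ell)).
$$
\end{theorem}

\begin{proof}
Each set $\sing\supp\omega_\ell$ is now invariant under complex conjugation.
Replacing $\chi_\ell$ by $\chi_\ell\wt\chi_\ell$ in the proof of
Theorem~\ref{LOCAL}, we may therefore assume that $\wt\chi_\ell=\chi_\ell$.
Then $B$ is the orthogonal sum of the self-adjoint operators $B_\ell$ acting in
$L^2(\supp\chi_\ell)$, and so \eqref{b5} holds with $n_\pm$ in place of $n$.
Inequality \eqref{b1} also holds for $n_\pm$; this is Weyl's inequality
\cite[Theorem~9.2.9]{BSbook}. Since $n_\pm\leq n$, the proof of
Lemma~\ref{lma.stab} applies to $\Delta_p^\pm$ and $\delta_p^\pm$, and we
conclude from \eqref{b3} as before.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BSbook}
{\sc M.~Sh.~Birman, M.~Z.~Solomyak,}
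\emph{Spectral theory of selfadjoint operators in Hilbert space,}
D.~Reidel, Dordrecht, 1987.

\bibitem{BS2}
{\sc M.~Sh.~Birman, M.~Z.~Solomyak,}
\emph{Compact operators with power asymptotic behavior of the singular numbers,}
J. Sov. Math. \textbf{27} (1984), 2442--2447.

\bibitem{BEMN}
{\sc M.~Bourass, O.~El-Fallah, I.~Marrhich, H.~Naqos,}
\emph{On singular values of Hankel operators on Bergman spaces,}
arXiv:2102.01743.

\bibitem{FSZ}
{\sc R.~L.~Frank, F.~Sukochev, D.~Zanin,}
\emph{Asymptotics of singular values for quantum derivatives,}
arXiv:2209.12559.

\bibitem{Peller}
{\sc V.~Peller,}
\emph{Hankel operators and their applications,}
Springer, 2003.

\bibitem{Power}
{\sc S.~Power,}
\emph{Hankel operators with discontinuous symbol,}
Proc. Amer. Math. Soc. \textbf{65} (1977), 77--79.

\bibitem{Push}
{\sc A.~Pushnitski,}
\emph{Spectral asymptotics for a class of Toeplitz operators on the Bergman
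space,} arXiv:1710.02652.

\bibitem{PY}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{Localization principle for compact Hankel operators,}
J. Funct. Anal. \textbf{270} (2016), 3591--3621.
Statements are numbered as in arXiv:1508.04279.

\bibitem{PY2}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{Spectral asymptotics for compact self-adjoint Hankel operators,}
J. Spectr. Theory \textbf{6} (2016), 921--953.
Statements are numbered as in arXiv:1601.01134.

\end{thebibliography}

\end{document}
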